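\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\def\C{\mathbb{C}}
\def\HH{\mathfrak{H}}
\def\PP{\mathcal{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\usepackage{hyperref}

\begin{document}

\title{Hecke-monic functions: A short proof of the genus-zero theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Carnahan's theorem that a weakly Hecke-monic function with a pole at infinity is either holomorphic congruence genus-zero or of trigonometric type. The method is to compare Hecke operators at two primes whose ratio tends to one. This yields a linear differential equation for local symmetries, which replaces the continuation argument of Cummins and Gannon. The same comparison settles the degenerate case, and shows that the original hypothesis of algebraic integer coefficients is unnecessary.
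\end{abstract}

\maketitle

\tableofcontents

\subsubsection*{Introduction}

A holomorphic function on the upper half-plane $\HH$ is called \emph{holomorphic congruence genus-zero} if it is invariant under a discrete group $\Gamma \subset SL_2(\R)$ containing some $\Gamma(M)$, is meromorphic at the cusps, and maps $\Gamma \backslash \HH$ injectively onto a dense subset of $\C$. It is of \emph{trigonometric type} if a substitution $\tau \mapsto a\tau+b$ turns it into $q^{-1} + a_0 + \zeta q$, where $q = e^{2\pi i \tau}$ and $\zeta$ is zero or a root of unity.

Borcherds \cite{B92} proved the moonshine conjecture of Conway and Norton \cite{CN79} by finding recursions for the graded characters of the monster, and then comparing initial coefficients with those of known genus-zero functions. Building on work of Kozlov \cite{K94}, Cummins and Gannon \cite{CG97} replaced the comparison with a general theorem on modular equations, which Cummins \cite{C02} extended to more congruence groups. Carnahan \cite{C10} introduced weak Hecke-monicity as a form of the recursions suited to generalized moonshine. His main result, Theorem 4.6, says that a weakly Hecke-monic function with a pole at infinity and algebraic integer coefficients belongs to one of the two classes above. Its proof has four stages:
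\begin{enumerate}
\item[(i)] The $q$-expansion is put into a normal form, and symmetric modular equations are constructed.
\item[(ii)] Local symmetries of the function are extended to automorphisms of $\HH$, by modifying the first half of \cite{CG97}. The survey \cite{G05} identifies this extension as the hard part of \cite{CG97}.
\item[(iii)] If some symmetry moves infinity, an analysis of double cosets produces a congruence subgroup.
\item[(iv)] Otherwise, the function is identified by modifying Lemma 7.2 of \cite{CG97}, using the area theorem and the integrality of the coefficients.
\end{enumerate}
We know of no earlier proof that avoids these arguments, and recent work such as \cite{CS26} continues to rely on \cite{CG97}.

In this paper we prove the theorem directly, for arbitrary complex coefficients (Theorem \ref{thm:main}). From (i) we keep only the fact that the polynomials in our function $F$ are stable under Hecke operators. In place of (ii), we apply the operators at two primes $p<\ell$ to an identity $F(\phi(\tau)) = F(\tau)$. The result is an identity $F(\lambda\phi(\tau)+s) = F(\lambda^{-1}\tau+t)$ with $\lambda = \ell/p$, and differentiating as $\lambda \to 1$ shows that $\phi$ is a M\"obius transformation. Stage (iii) becomes a pigeonhole argument in a finite set. For (iv), we apply the area theorem to a polynomial in $F$ built from two nearby primes. Apart from elementary complex analysis and the basic facts on quotients of $\HH$ in Chapter 1 of \cite{S71}, the only result we assume is Dirichlet's theorem: the primes in a reduced residue class have divergent reciprocal sum (Chapter VI of \cite{S73}).

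Several ingredients come from earlier work. The division into stages, the use of local symmetries, the matching of roots in Lemmas \ref{lem:match} and \ref{lem:cross}, and the appeal to the area theorem all go back to \cite{CG97}. Lemma \ref{lem:stable} is a case of the Hecke relation used in \cite{K94} and \cite{C10}. The idea of reaching every double coset by a choice of prime appears in section 4 of \cite{C10}, which follows \cite{CG97}. The principle that Hecke correspondences force a curve in $\HH \times \HH$ to have continuous symmetries was used by Edixhoven \cite{E98}, for preimages of algebraic curves. What we believe to be new are the limiting arguments in Propositions \ref{prop:global} and \ref{prop:trig}, and the resulting removal of the integrality hypothesis.

\subsubsection*{Summary} Section 1 reduces weak Hecke-monicity to a condition on one periodic function. Section 2 shows that such a function separates the orbits of its symmetry group. Section 3 treats groups that move infinity. Section 4 treats the remaining case and ends with the main theorem, and section 5 records two consequences.

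\section{Equivariant Hecke operators}

In this section we recall the hypothesis of \cite{C10}, and extract from it a statement about ordinary Hecke operators.

Let $g$ and $h$ be commuting elements of a finite group, and fix $N>0$ with $g^N = h^N = 1$. Let $f$ be a family of holomorphic functions $f(x,y,\tau)$ on $\HH$, indexed by the pairs $(x,y) = (g^d, g^{-b}h^a)$, and satisfying $f(x,xy,\tau) = f(x,y,\tau+1)$. The equivariant Hecke operators are
\[ nT_nf(g,h,\tau) = \sum_{ad=n} \ \sum_{b \bmod d} f\left(g^d, g^{-b}h^a, \frac{a\tau+b}{d}\right), \]
where $a,d>0$. The translation rule makes each summand depend only on $b$ modulo $d$. It also gives $f(g,h,\tau)$ period $N$, so a pole at infinity means a pole in the variable $q^{1/N}$ at zero. The families in \cite{C10} are also invariant under simultaneous conjugation and inversion of $x$ and $y$, but we will not need this.

\begin{defn} The family $f$ is \emph{weakly Hecke-monic} for $(g,h)$ if each $nT_nf(g,h,\tau)$, $n \geq 1$, is a monic polynomial of degree $n$ in $f(g,h,\tau)$.
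\end{defn}

For a prime $p$ and a holomorphic function $A = \sum A_nq^n$ of period one, we write
\begin{equation} \label{eq:hecke}
H_pA(\tau) = A(p\tau) + \sum_{j=0}^{p-1} A\left(\frac{\tau+j}{p}\right) = \sum_n A_nq^{pn} + p\sum_n A_{pn}q^n.
\end{equation}

\begin{defn} A holomorphic function $F$ on $\HH$ is \emph{Hecke-stable} modulo $N$ if it has period one, has a pole at infinity, and satisfies $H_p\,\C[F] \subset \C[F]$ for all sufficiently large primes $p \equiv 1 \pmod N$.
\end{defn}

\begin{lem} \label{lem:stable}
Suppose $f$ is weakly Hecke-monic for $(g,h)$, and $f(g,h,\tau)$ has a pole at infinity. Then $F(\tau) = f(g,h,N\tau)$ is Hecke-stable modulo $N$, and $H_pF$ is a monic polynomial of degree $p$ in $F$ for each prime $p \equiv 1 \pmod N$.
\end{lem}
\begin{proof}
Put
\[ s_{a,d}(\tau) = \sum_{b \bmod d} f\left(g^d, g^{-b}h^a, \frac{aN\tau+b}{d}\right), \qquad v_n = \sum_{ad=n} s_{a,d}. \]
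By hypothesis $v_n$ is monic of degree $n$ in $F$, so $1, v_1, v_2, \dots$ span $\C[F]$. Shifting $b$ by $aN$ shows that $s_{a,d}$ has period one. Let $p \equiv 1 \pmod N$ be prime, so that $g^p=g$ and $h^p=h$. Then
\[ s_{a,d}(p\tau) = s_{pa,d}(\tau), \qquad \sum_{j=0}^{p-1} s_{a,d}\left(\frac{\tau+j}{p}\right) = \begin{cases} p\,s_{a/p,d}(\tau) & p \mid a, \\ s_{a,pd}(\tau) & p \nmid a. \end{cases} \]
The first identity is immediate, and with periodicity it gives the case $p \mid a$ of the second. If $p \nmid a$, the integers $b' = pb + aNj$ with $0 \leq b<d$ and $0 \leq j<p$ represent each class modulo $pd$ once, and $g^{-b'} = g^{-b}$. This gives the other case. Summing over $ad=n$, we obtain $H_pv_n = v_{pn} + pv_{n/p}$, where the last term is omitted if $p \nmid n$. Both claims follow.
\end{proof}

\section{Global symmetries}

From here through Proposition \ref{prop:trig}, $F$ is Hecke-stable modulo $N$, and $\PP$ is the set of primes $p \equiv 1 \pmod N$ for which $H_p$ preserves $\C[F]$. We will show that every coincidence among the values of $F$ comes from a M\"obius transformation.

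We will use two observations repeatedly. First, if the pole of $F$ has order $m$, then
\begin{equation} \label{eq:growth}
\log|F(\tau)| = 2\pi m \im\tau + O(1) \qquad \text{as } \im\tau \to \infty.
\end{equation}
Second, a set of primes with divergent reciprocal sum contains a sequence of pairs $p<\ell$ with $\ell/p \to 1$ (and hence $p \to \infty$), since otherwise its elements would grow geometrically. By Dirichlet's theorem, $\PP$ is such a set.

\begin{lem} \label{lem:match}
Let $u$ and $v$ be holomorphic maps from a disc to $\HH$ with $F(u) = F(v)$, and let $p \in \PP$. Then $F(pu)$ is identically equal to $F(pv)$, or to $F((v+j)/p)$ for some $j \in \Z$.
\end{lem}
\begin{proof}
Each $H_p(F^n)$ is a polynomial in $F$, so it takes the same value at $u$ and $v$. Thus the $p+1$ functions $F(pu)$, $F((u+j)/p)$ have the same power sums as the $p+1$ functions $F(pv)$, $F((v+j)/p)$. By Newton's identities, the two lists are the roots of the same polynomial, so
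\[ \bigl(F(pu) - F(pv)\bigr) \prod_{j=0}^{p-1} \left(F(pu) - F\left(\frac{v+j}{p}\right)\right) = 0. \]
Since the disc is connected, one factor vanishes identically.
\end{proof}

\begin{defn} A \emph{local symmetry} is a holomorphic map $\phi$ from an open disc in $\HH$ to $\HH$ such that $F(\phi(\tau)) = F(\tau)$. We write $\Gamma$ for the group of all $\gamma \in PSL_2(\R)$ with $F \circ \gamma = F$.
\end{defn}

\begin{lem} \label{lem:cross}
Suppose $\phi$ is a local symmetry that is not a real translation. Then for each sufficiently large $p \in \PP$ there is an integer $j$ such that, identically in $\tau$,
\begin{equation} \label{eq:cross}
F(p\tau) = F\left(\frac{\phi(\tau)+j}{p}\right).
\end{equation}
Moreover, $F$ is unbounded on every strip $0 < \im\tau < \epsilon$.
\end{lem}
\begin{proof}
A real-valued holomorphic function on a disc is constant, so $\im\phi(\tau_0) \neq \im\tau_0$ for some $\tau_0$. By \eqref{eq:growth}, $F(p\tau_0) \neq F(p\phi(\tau_0))$ for large $p$, and Lemma \ref{lem:match} gives \eqref{eq:cross}. For the last claim, put $\tau = \tau_0$ in \eqref{eq:cross} and let $p \to \infty$.
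\end{proof}

\begin{prop} \label{prop:global}
Every local symmetry is the restriction of an element of $\Gamma$.
\end{prop}
\begin{proof}
We may assume that the local symmetry $\phi$ is not a real translation. Choose $p_n<\ell_n$ in $\PP$ with $\lambda_n = \ell_n/p_n \to 1$. By \eqref{eq:cross}, for large $n$ we can apply Lemma \ref{lem:match} with the prime $\ell_n$ to $u = (\phi(\tau)+j_n)/p_n$ and $v = p_n\tau$, for some $j_n \in \Z$. At a fixed $\tau$, the values $F(\ell_nv)$ tend to infinity. The values $F(\ell_nu)$ stay bounded, because $F$ is periodic and $\im(\ell_nu) \to \im\phi(\tau)$. So the second alternative of the lemma holds for large $n$, and it reads
\begin{equation} \label{eq:scaled}
F(\lambda_n\phi(\tau) + s_n) = F(\lambda_n^{-1}\tau + t_n)
\end{equation}
with real constants $s_n$ and $t_n$. By periodicity we may take these in $[0,1]$. Along a subsequence $s_n \to s$ and $t_n \to t$, so
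\begin{equation} \label{eq:limit}
F(\phi(\tau)+s) = F(\tau+t).
\end{equation}

The vector $(\lambda_n-1, s_n-s, t_n-t)$ has length $\epsilon_n>0$ tending to zero. Along a further subsequence, its direction converges to a unit vector $(\alpha,\beta,\delta) \in \R^3$. We subtract \eqref{eq:limit} from \eqref{eq:scaled}, divide by $\epsilon_n$, and take the limit:
\[ (\alpha\phi(\tau)+\beta)\,F'(\phi(\tau)+s) = (\delta-\alpha\tau)\,F'(\tau+t). \]
By \eqref{eq:limit}, $F'(\tau+t) = \phi'(\tau)F'(\phi(\tau)+s)$, and this is not identically zero. Hence $\alpha\phi+\beta = (\delta-\alpha\tau)\phi'$, that is, $((\delta-\alpha\tau)\phi)' = \beta$. If $\alpha$ and $\delta$ both vanished, so would $\beta$. Therefore
\[ \phi(\tau) = \frac{\beta\tau+\kappa}{\delta-\alpha\tau} \qquad \text{for some } \kappa \in \C. \]
As $\phi$ is nonconstant, it is a M\"obius transformation, and $\phi(\infty)$ and $\phi^{-1}(\infty)$ lie in $\R \cup \{\infty\}$.

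It follows that $\phi^{-1}(\HH)$ is an open half-plane, and $F \circ \phi = F$ on the convex set $\HH \cap \phi^{-1}(\HH)$ by the identity theorem. If this half-plane met $\R$, it would contain a closed rectangle $[x,x+1] + i[0,\epsilon]$, on which $F \circ \phi$ is bounded. By periodicity $F$ would be bounded on a strip, contrary to Lemma \ref{lem:cross}. Thus $\phi^{-1}(\HH)$ misses $\R$ and meets $\HH$, so it lies in $\HH$. The same argument applies to $\phi^{-1}$, so $\phi(\HH) = \HH$ and $\phi \in \Gamma$.
\end{proof}

\begin{cor} \label{cor:injective}
The group $\Gamma$ is discrete, and $F$ is injective on $\Gamma \backslash \HH$.
\end{cor}
\begin{proof}
Take a disc on which $F$ is injective. An element of $\Gamma$ close enough to the identity maps a smaller concentric disc into it, and so fixes the smaller disc pointwise. Hence $\Gamma$ is discrete.

Suppose $F$ takes the same value at two points in different orbits. They have open neighborhoods $U_1$ and $U_2$ with $\Gamma U_1 \cap U_2 = \emptyset$. The set $F(U_1) \cap F(U_2)$ is open and nonempty, so it contains a point outside the countable set of critical values of $F$. A branch of $F^{-1} \circ F$ is then a local symmetry that takes a point of $U_1$ into $U_2$, contrary to the proposition.
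\end{proof}

\section{Finite level}

We now apply \eqref{eq:cross} to elements of $\Gamma$. A transformation $\pm\mat{a}{b}{c}{d} \in PSL_2(\R)$ with $c \neq 0$ has a unique expression
\[ [x,y;\rho] : \tau \mapsto y - \frac{\rho}{\tau-x}, \qquad \text{where } x = -\frac dc, \quad y = \frac ac, \quad \rho = \frac{1}{c^2}, \]
and its inverse is $[y,x;\rho]$. Since $\Gamma$ contains the integer translations, membership of $[x,y;\rho]$ in $\Gamma$ depends on $x$ and $y$ only modulo $\Z$. For each $\rho>0$, the set
\[ X_\rho = \{ (x,y) \in (\R/\Z)^2 \mid [x,y;\rho] \in \Gamma \} \]
is finite, because $\Gamma$ is a discrete subgroup and $[0,1]^2$ is compact.

\begin{lem} \label{lem:orbit}
Let $(x,y) \in X_\rho$. For each sufficiently large $p \in \PP$, there is some $y' \in \R/\Z$ with $py' = y$ and $(px,y') \in X_\rho$. Furthermore, $x$ and $y$ lie in $\Q/\Z$.
\end{lem}
\begin{proof}
Lift $x$ and $y$ to $\R$, take $\phi = [x,y;\rho]$ in \eqref{eq:cross}, and replace $\tau$ by $\tau/p$. This gives $[px,(y+j)/p;\rho] \in \Gamma$, which is the first claim. Since $X_\rho$ is finite, $px \equiv p'x \pmod \Z$ for two distinct primes $p$ and $p'$, so $x$ is rational. Passing to the inverse shows that $y$ is rational.
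\end{proof}

\begin{prop} \label{prop:level}
If $\Gamma$ does not fix infinity, then $F$ is invariant under $\Gamma_1(M)$ for some positive multiple $M$ of $N$.
\end{prop}
\begin{proof}
Let $\gamma = [x,y;\rho] \in \Gamma$. By the lemma, $x$ and $y$ are rational, and the whole orbit $\Gamma\infty$ lies in $\Q \cup \{\infty\}$. This orbit contains $\gamma(y+n) = y - \rho/(y+n-x)$ for all $n \in \Z$, so $\rho$ is rational too. Hence $\gamma\mat{1}{n}{0}{1}\gamma^{-1} = I+nE$ for a rational matrix $E$, whose lower left entry is $-1/\rho$. Choose $n>0$ so that $nE$ has entries in $N\Z$, and put $M = n/\rho$. The powers of $I+nE$ fix $F$ and lie in $\Gamma(N)$, and every multiple of $M$ occurs as the lower left entry of one of them.

Now let $\mat{a}{b}{c}{d} \in \Gamma_1(M)$. If $c=0$, it acts as an integer translation. Otherwise, take $\mat{a'}{b'}{c}{d'} \in \Gamma(N)$ fixing $F$, so that $(-d'/c, a'/c) \in X_{1/c^2}$. The integer $a'd$ is prime to $c$ and congruent to $1$ modulo $N$, and $N \mid c$. By Dirichlet's theorem, there are arbitrarily large $p \in \PP$ with $p \equiv a'd \pmod c$. They satisfy $pd' \equiv d$ and $pa \equiv a' \pmod c$, so the lemma gives
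\[ (-d/c, y') \in X_{1/c^2}, \qquad p(y' - a/c) = 0 \text{ in } \R/\Z. \]
The element $y'-a/c$ lies in a finite set independent of $p$, and a nonzero element of $\R/\Z$ is killed by at most one prime. So $y' = a/c$ for large $p$, which says that $\mat{a}{b}{c}{d}$ fixes $F$.
\end{proof}

\section{Trigonometric type}

It remains to study functions that are injective on the punctured unit $q$-disc $\HH/\Z$. We begin with the classical area theorem of Gronwall, in the polynomial form that underlies the Grunsky inequalities (see Chapter 4 of \cite{D83}).

\begin{lem} \label{lem:area}
If $F$ is injective on $\HH/\Z$, then each $R = \sum R_nq^n \in \C[F]$ satisfies
\[ \sum_{n>0} n|R_n|^2 \leq \sum_{n<0} |n|\,|R_n|^2 < \infty. \]
\end{lem}
\begin{proof}
Write $R = Q(F)$ for a polynomial $Q$. For $0<s<1$, $F$ maps the disc $|q|<s$ conformally onto the exterior of a smooth Jordan curve. The boundary of its interior $\Omega$ is traversed clockwise as $q$ runs counterclockwise around $|q|=s$. By Stokes's theorem,
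\[ 0 \leq \iint_\Omega |Q'|^2 = \frac{1}{2i}\oint_{\partial\Omega} \overline{Q}\,dQ = -\pi\sum_n n|R_n|^2s^{2n}. \]
Now let $s \to 1$.
\end{proof}

\begin{prop} \label{prop:trig}
If $F$ is injective on $\HH/\Z$, then $F = a_{-1}q^{-1} + a_0 + a_1q$.
\end{prop}
\begin{proof}
The pole is simple by injectivity. Scaling $F$ and adding a constant do not change $\C[F]$, so we may assume $F = q^{-1} + \sum_{n>0} a_nq^n$. Fix $k \geq 2$, and let $B = q^{-k} + \sum_{n>0} b_nq^n$ be the unique element of $\C[F]$ of this form. Write $D = q\,d/dq$. Since polynomials have polynomial antiderivatives, a product $A_1\,DA_2$ with $A_1,A_2 \in \C[F]$ equals $DR$ for some $R \in \C[F]$. In particular $B\,DF$ has no constant term, which means that $b_1 = ka_k$. We will build another such product, containing approximately the terms $ka_kq^{-kr}$ and $-ka_kq^r$, and compare these two terms by the area theorem.

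We first choose the primes. Put
\[ w(p) = \sum_{0<m<p^2} m\left(|pa_{pm}|^2 + |pb_{pm}|^2\right). \]
A positive integer $n$ has at most two prime divisors $p$ with $n<p^3$, so Lemma \ref{lem:area} gives
\[ \sum_p \frac{w(p)}{p} \leq 2\sum_{n>0} n\left(|a_n|^2+|b_n|^2\right) < \infty. \]
The primes $p \in \PP$ with $w(p) \leq 1$ therefore still have divergent reciprocal sum. Let $p<\ell$ run through pairs of them with $\ell/p \to 1$, and put $r = \ell-p$. We may assume $(k+1)r<p$, so that
\begin{equation} \label{eq:range}
kp < k\ell < k\ell+r < (k+1)p < p^2.
\end{equation}
Writing $\alpha_m = pa_{pm}$ and $\beta_m = \ell b_{\ell m}$, we have
\begin{equation} \label{eq:small}
\sum_{0<m<p^2} m|\alpha_m|^2 \leq 1, \qquad \sum_{0<m<p^2} m|\beta_m|^2 \leq 1.
\end{equation}

Let $\omega = \sum \omega_nq^n = p^{-1}(H_\ell B)\,D(H_pF)$. By \eqref{eq:hecke},
\[ \omega = \Bigl(q^{-k\ell} + \sum_{n>0} b_nq^{n\ell} + \sum_{m>0} \beta_mq^m\Bigr)\Bigl(-q^{-p} + \sum_{n>0} na_nq^{np} + \sum_{m>0} \frac mp\alpha_mq^m\Bigr). \]
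By Hecke-stability, $\omega = DR$ for some $R \in \C[F]$. Since $R_n = \omega_n/n$ for $n \neq 0$, Lemma \ref{lem:area} gives
\begin{equation} \label{eq:compare}
|\omega_r| \leq \sqrt r\,\|\omega_-\|,
\end{equation}
where $\omega_-$ is the polar part of $\omega$, and we use the norm $\|\sum_{n<0} c_nq^n\|^2 = \sum_{n<0} |c_n|^2/|n|$.

We now estimate both sides. Using \eqref{eq:range}, we read off
\[ \omega_r = -b_1 - \beta_\ell + \frac{k\ell+r}{p}\,\alpha_{k\ell+r} + \sum_{0<m<r} \frac mp\alpha_m\beta_{r-m}. \]
By \eqref{eq:small}, the second and third terms are $O(p^{-1/2})$, and the Cauchy--Schwarz inequality bounds the last by $r/p$. Thus $\omega_r \to -ka_k$. Similarly,
\[ \omega_- = ka_kq^{-kr} + q^{-k\ell}\Bigl(-q^{-p} + \sum_{0<n<k} na_nq^{np}\Bigr) + \sum_{0<m<k\ell} \frac mp\alpha_mq^{m-k\ell} - \sum_{0<m<p} \beta_mq^{m-p}. \]
The first of these four parts has squared norm $k|a_k|^2/r$. The second has fixed coefficients and exponents below $-p$, so its squared norm is $O(1/p)$. By \eqref{eq:small}, the third has squared norm at most $k\ell/p^2$. The fourth has squared norm at most $1/(p-1)$, by \eqref{eq:small} and the inequality $m(p-m) \geq p-1$. By the triangle inequality, \eqref{eq:compare} becomes
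\[ |\omega_r| \leq \sqrt k\,|a_k| + O\bigl(\sqrt{r/p}\bigr), \]
with implied constant depending only on $F$ and $k$. In the limit $k|a_k| \leq \sqrt k\,|a_k|$, so $a_k=0$.
\end{proof}

\begin{thm} \label{thm:main}
If $f$ is weakly Hecke-monic for $(g,h)$ and $f(g,h,\tau)$ has a pole at infinity, then $f(g,h,\tau)$ is holomorphic congruence genus-zero or of trigonometric type.
\end{thm}
\begin{proof}
By Lemma \ref{lem:stable}, $F(\tau) = f(g,h,N\tau)$ is Hecke-stable modulo $N$. By Corollary \ref{cor:injective}, its symmetry group $\Gamma$ is discrete, and $F$ is injective on $\Gamma \backslash \HH$.

Suppose $\Gamma$ does not fix infinity. By Proposition \ref{prop:level}, it contains the image of some $\Gamma_1(M)$ with $N \mid M$, so $\Gamma \backslash \HH$ is a compact Riemann surface with finitely many cusps removed. An injective holomorphic function has no essential singularities, by the Casorati--Weierstrass theorem. So $F$ extends to a nonconstant meromorphic function on the compact surface, and $F(\HH)$ omits only finitely many points. These properties pass to $f(g,h,\tau) = F(\tau/N)$ and the conjugate group. Finally, $f(g,h,\tau)$ is fixed by each $\mat{a}{b}{c}{d} \in \Gamma(M)$, because $F$ is fixed by $\mat{a}{b/N}{Nc}{d} \in \Gamma_1(M)$. Hence $f(g,h,\tau)$ is holomorphic congruence genus-zero.

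Suppose $\Gamma$ fixes infinity. Its elements have the form $\tau \mapsto a\tau+b$ with $a>0$, and \eqref{eq:growth} forces $a=1$. So $\Gamma$ is generated by $\tau \mapsto \tau+1/m$ for a positive integer $m$, and $F_1(\tau) = F(\tau/m)$ is injective on $\HH/\Z$. By \eqref{eq:hecke}, $H_p$ commutes with the substitution $q \mapsto q^m$ when $p \nmid m$. Hence $F_1$ is Hecke-stable modulo $N$, and $H_pF_1$ is monic of degree $p$ in $F_1$ for large primes $p \equiv 1 \pmod N$. Proposition \ref{prop:trig} gives $F_1 = a_{-1}q^{-1}+a_0+a_1q$, and the coefficients of $q^{\pm p}$ in $H_pF_1$ give $a_{\pm1} = a_{\pm1}^p$. So $a_{-1}$ is a root of unity, and $a_1$ is zero or a root of unity. A real translation takes $F_1$ to $q^{-1}+a_0+a_{-1}a_1q$, so $f(g,h,\tau)$ is of trigonometric type.
\end{proof}

\section{Replicability and modular equations}

We close by removing the integrality hypothesis from two related statements. Let $F = q^{-1}+O(q)$ be holomorphic on $\HH/\Z$. As in section 5 of \cite{C10}, $F$ is \emph{replicable of order $N$} if there are functions $F^{(a)}$ of the same form, depending only on $a$ modulo $N$, such that $F^{(1)}=F$ and $\sum_{ad=n}\sum_{b \bmod d} F^{(a)}((a\tau+b)/d)$ is the polynomial in $F$ with expansion $q^{-n}+O(q)$, for all $n>0$. It satisfies a \emph{modular equation} of prime order $p$ if the elementary symmetric functions of $F(p\tau)$ and the $F((\tau+j)/p)$, $0 \leq j<p$, are polynomials in $F$.

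\begin{cor}
Suppose that $F$ is replicable of order $N$, or that it satisfies modular equations for all sufficiently large primes $p \equiv 1 \pmod N$. Then $F$ is either of trigonometric type, or holomorphic congruence genus-zero and invariant under some $\Gamma_1(M)$.
\end{cor}
\begin{proof}
In the first case, let $h$ generate a cyclic group of order $N$, and apply Theorem \ref{thm:main} to $f(1,h^a,\tau) = F^{(a)}(\tau)$. The group $\Gamma_1(M)$ is generated by $\Gamma(M)$ and the integer translations. In the second case, Newton's identities show that $F$ is Hecke-stable modulo $N$, and $H_pF = q^{-p}+O(q)$ is monic of degree $p$ in $F$ for large primes $p \equiv 1 \pmod N$. These are the only properties of $F$ used in the proof of the theorem.
\end{proof}

\noindent\textbf{Remark:} Cummins and Gannon assume modular equations of all orders congruent to $1$ modulo $N$. They allow formal series, and obtain invariance under a group $\Gamma_0(M)$. These refinements are not part of the theorem of \cite{C10}, and we have not reproved them. Cummins has conjectured that modular equations for just two primes suffice for the dichotomy, with complex coefficients (see Conjecture 1 in \cite{G05}). Our limits need infinitely many primes, so they do not settle that conjecture.

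\end{document}
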